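\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Ical}{{\mathcal I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lie}{Lie}

\title{Klt singularities of horospherical pairs via Bertini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an effective Borel-stable $\Qbb$-divisor on a horospherical variety $X$, with $K_X+D$ $\Qbb$-Cartier. A theorem of B.~Pasquier says that $(X,D)$ is klt exactly when $\lfloor D\rfloor=0$. We give a short proof, by applying Bertini's theorem to the pencil in which a root subgroup moves a Schubert divisor.
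\end{abstract}

\section{Introduction}

The boundary of a klt pair $(X,D)$ satisfies $\lfloor D\rfloor=0$, but this condition is usually far from sufficient. Suppose that $X$ is a spherical $G$-variety and that $D$ is stable under a Borel subgroup $B$. V.~Alexeev and M.~Brion \cite[Theorem~5.3]{AB} showed that the condition becomes sufficient once the part of $D$ that is not $G$-stable is moved to general position in its linear system. B.~Pasquier \cite{Pas} showed that no move is needed when $X$ is horospherical. He treats a flag variety $G/P$ with a Bott--Samelson resolution and an inequality on root systems. He then combines this resolution with a toroidal one, obtained from the colored fan of $X$.

E.~Smirnov \cite{Smi} found a second proof for $X=G/P$, which also covers divisors that are not $B$-stable. It rests on two theorems of J.-M.~Hwang \cite{Hwa}: the product theorem for log canonical thresholds, and a bound on these thresholds for flag varieties of Picard number one. For other horospherical varieties it still relies on Pasquier's resolutions.

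Here we prove Pasquier's theorem (Theorem~\ref{th:main}) for all horospherical varieties at once, with none of these tools. From birational geometry we use only the existence of log resolutions, Bertini's theorem and the klt criterion for simple normal crossing pairs. The point is that a Schubert divisor is \emph{already} a general member of a pencil, because its translates by a root subgroup fill that pencil, up to one member.

The proof runs as follows. We project the non-klt places of $(X,D)$ to $G/P$ and obtain a subset $N(D)$. In section~3, the observation above shows that $N(D)$ is $G$-stable. In section~4, we check that $N(D)$ misses the open Schubert cell, so it is empty. This check uses a lemma on vector fields, proved in section~5.

The idea of spreading the non-klt locus over $G/P$ one simple root at a time is Smirnov's. The use of Bertini's theorem for general members is standard, see \cite{AB} and \cite[Section~9.2]{Laz}. Section~4 adapts the usual argument for toric pairs, and section~5 follows the usual way of finding a canonical divisor on a spherical variety, see \cite[Section~4]{Bri97}.

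\section{Notations and definitions}

We work over $\Cbb$. Let $X$ be a normal variety and $D$ a $\Qbb$-divisor with $K_X+D$ $\Qbb$-Cartier. For a resolution $f:V\to X$, define $D_V$ by
$$K_V+D_V=f^*(K_X+D),$$
where $K_V$ and $K_X$ are the divisors of the same rational form. A prime divisor $E$ of such a $V$, exceptional or not, is called a \emph{divisor over $X$}, and we identify it with its valuation $\ord_E$. Its \emph{discrepancy} $a(E,D)$ is its coefficient in $-D_V$.

\begin{defi}
For $D$ effective, the pair $(X,D)$ is \emph{klt} if $a(E,D)>-1$ for every divisor $E$ over $X$.
\end{defi}

\begin{rem}\label{rem:facts}
We use two standard facts, where snc stands for simple normal crossings.
\begin{enumerate}
\item If $D_V$ has snc support and $a(E,D)\leq-1$, then the center of $E$ on $V$ lies in a component of $D_V$ with coefficient at least $1$ \cite[Lemma~2.30 and Corollary~2.31]{KM}.
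\item (Bertini) Let $\Sigma$ be a reduced snc divisor on a smooth variety $V$, and let $h:V\to\Pbb^1$ be a nonconstant morphism. Then $\Sigma+h^*(y)$ is reduced and snc for all but finitely many $y$. This is generic smoothness, applied to $V$ and to the intersections of components of $\Sigma$.
\end{enumerate}
\end{rem}

Let $G$ be a connected reductive group, $B$ a Borel subgroup, $T\subset B$ a maximal torus and $\Scal$ the set of simple roots. After a finite cover, we may assume that $G$ is the product of a torus and a simply connected semisimple group. For $\alpha\in\Scal$, let $s_\alpha$ be the simple reflection, $\varpi_\alpha$ the fundamental weight and $u_\alpha:\Cbb\to G$ the root subgroup of $-\alpha$. The group $G$ is generated by $B$ and the $u_\alpha(\Cbb)$.

From now on $X$ is a \emph{horospherical} $G$-variety. This means that $X$ is normal and has an open orbit $G/H$, where $H$ is a normal subgroup of a parabolic subgroup $P$ and $P/H$ is a torus. We choose the base point so that $P$ contains the Borel subgroup opposite to $B$, and we let $\Ical\subset\Scal$ be the set of simple roots of its Levi subgroup. We view the projection $p:G/H\to G/P$ as a rational map on $X$.

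Let $U\subset B$ be the unipotent radical of the parabolic subgroup opposite to $P$. Multiplication $U\times P\to G$ is an open immersion, so the open Schubert cell and its preimage are
$$C=UP/P\simeq U\simeq\Cbb^k,\qquad \Omega=p^{-1}(C)\simeq U\times P/H.$$
Root subgroups of $P$ map trivially to the torus $P/H$, so $T\to P/H$ is onto. Hence $\Omega$ is a single $B$-orbit.

The complement of $C$ is the union of the Schubert divisors $D_\alpha=\overline{Bs_\alpha P/P}$, for $\alpha\in\Scal\setminus\Ical$. Classically, $D_\alpha$ is the divisor of a section $\sigma_\alpha$ of a $G$-linearized line bundle, and $\sigma_\alpha$ is a highest weight vector of weight $\varpi_\alpha$ (see for instance \cite[Section~1.4]{Bri05}). We also write $D_\alpha$ for the closure of $p^{-1}(D_\alpha)$ in $X$. The other $B$-stable prime divisors $X_i$ of $X$ are components of $X\setminus(G/H)$, so they are $G$-stable. Thus a $B$-stable $\Qbb$-divisor has the form
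\begin{equation}\label{eq:D}
D=\sum_i d_iX_i+\sum_{\alpha\in\Scal\setminus\Ical}d_\alpha D_\alpha.
\end{equation}

\section{Pencils of Schubert divisors and non-klt loci}

Since $G/P$ is projective, $p$ is defined at the generic point of any divisor $E$ over $X$. Let $c(E)\subset G/P$ be the closure of the image of $E$; it depends only on $\ord_E$. For any $\Qbb$-divisor $D$ with $K_X+D$ $\Qbb$-Cartier, set
$$N(D)=\bigcup_{a(E,D)\leq-1}c(E)\ \subset\ G/P.$$
As $p$ is equivariant, $N(gD)=gN(D)$ for every $g\in G$.

\begin{prop}\label{prop:stable}
Let $D$ be as in \eqref{eq:D}, with $K_X+D$ $\Qbb$-Cartier and all $d_\alpha<1$. Then $N(D)$ is $G$-stable.
\end{prop}

\begin{proof}
The set $N(D)$ is $B$-stable, so it suffices to fix $\alpha\in\Scal$ and show that it is stable under $u=u_\alpha$.

Under the subgroup $\mathrm{SL}_2$ attached to $\alpha$, the vector $\sigma_\beta$ generates a simple module of dimension $\langle\varpi_\beta,\alpha^\vee\rangle+1$. So $u(z)$ fixes $\sigma_\beta$ for $\beta\neq\alpha$. If $\alpha\in\Ical$, then $u(z)D=D$ and we are done. Otherwise $u(z)\sigma_\alpha=\sigma_\alpha+z\sigma'_\alpha$, where $h=\sigma_\alpha'/\sigma_\alpha$ is a nonconstant rational function on $G/P$. Viewing $h$ as a function on $X$, we have
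\begin{equation}\label{eq:pencil}
u(z)D=D+d_\alpha\Div(1+zh).
\end{equation}
Indeed, this holds on $G/H$ by pull-back from $G/P$. It also holds along each $X_i$: the set $c(X_i)$ is $G$-stable, hence equal to $G/P$, so $1+zh$ has order zero along $X_i$.

Choose a resolution $V\to X$ on which $p$ and $h$ become morphisms, to $G/P$ and $\Pbb^1$, and on which
$$\Gamma=D_V-d_\alpha h^*(\infty)$$
has snc support. For $z\neq0$, equation \eqref{eq:pencil} gives
$$(u(z)D)_V=\Gamma+d_\alpha h^*(-1/z).$$
By Bertini's theorem, for $z$ outside a finite set $F$, this divisor has snc support, and $h^*(-1/z)$ is reduced and shares no component with $\Gamma$. Since $d_\alpha<1$, the components of $(u(z)D)_V$ with coefficient at least $1$ are then exactly those of $\Gamma$. Call them $E_1,\dots,E_m$. As $p$ is a morphism on $V$, Remark~\ref{rem:facts}(1) yields
$$u(z)N(D)=N(u(z)D)=c(E_1)\cup\dots\cup c(E_m)\qquad\text{for all }z\notin F.$$
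The right-hand side does not depend on $z$. So $u(z-z')$ preserves $N(D)$ for all $z,z'\notin F$, and every complex number is such a difference.
\end{proof}

\section{Horospherical pairs}

Let $x_1,\dots,x_k$ be coordinates on $C\simeq\Cbb^k$, and let $t_1,\dots,t_r$ be a basis of the character group of $P/H$. Together they identify $\Omega$ with $\Cbb^k\times(\Cbb^*)^r$. We take for $K_X$ the divisor of the form
$$\omega=dx_1\wedge\dots\wedge dx_k\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.$$
This form has neither zeros nor poles on $\Omega$. By Lemma~\ref{lem:pole} below, it has a pole along every prime divisor of $X$ contained in $X\setminus\Omega$.

\begin{prop}\label{prop:cell}
Let $D$ be as in \eqref{eq:D}, with $K_X+D$ $\Qbb$-Cartier and all coefficients less than $1$. Then $N(D)\cap C=\emptyset$.
\end{prop}

\begin{proof}
The $\Qbb$-Cartier divisor $\Theta=-(K_X+D)$ is zero on $\Omega$, and it has a positive coefficient along every prime divisor contained in $X\setminus\Omega$. Let $E$ be a prime divisor on a resolution $f:V\to X$ such that $c(E)$ meets $C$. We must show that
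$$a(E,D)=\ord_E(\omega)+\ord_E(f^*\Theta)$$
is greater than $-1$. The last term is nonnegative because $\Theta$ is effective.

At the generic point of $E$ the functions $x_i$ are regular, since $c(E)$ meets $C$. Write $t_j=e^{m_j}v_j$ there, with $e$ a local equation of $E$ and $v_j$ a unit. Then
$$\frac{dt_j}{t_j}=m_j\frac{de}{e}+\frac{dv_j}{v_j}.$$
If all $m_j$ vanish, then $\ord_E(\omega)\geq0$ and we are done.

Suppose that some $m_j\neq0$. We still have $\ord_E(\omega)\geq-1$, because $de\wedge de=0$. Moreover $t_j$ is not a unit at the generic point of $f(E)$. As $X$ is normal, $f(E)$ lies in a component of $\Div(t_j)$. That component is contained in $X\setminus\Omega$, hence in the support of $\Theta$. So $\ord_E(f^*\Theta)>0$, and again $a(E,D)>-1$.
\end{proof}

\begin{teo}[Pasquier]\label{th:main}
Let $X$ be a horospherical $G$-variety and $D$ an effective $B$-stable $\Qbb$-divisor such that $K_X+D$ is $\Qbb$-Cartier. Then $(X,D)$ is klt if and only if $\lfloor D\rfloor=0$.
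\end{teo}

\begin{proof}
A component of $D$ with coefficient $d$ has discrepancy $-d$, so the condition is necessary. Conversely, assume $\lfloor D\rfloor=0$. The subset $N(D)$ of the homogeneous space $G/P$ is $G$-stable by Proposition~\ref{prop:stable}, and it is not all of $G/P$ by Proposition~\ref{prop:cell}. Hence it is empty, which means that no divisor over $X$ has discrepancy at most $-1$.
\end{proof}

\section{A result on vector fields}

It remains to prove the property of $\omega$ used above. The proof uses only the definition of $\omega$ and the notation of section~2.

\begin{lem}\label{lem:pole}
The form $\omega$ has a pole along every prime divisor $Y$ of $X$ contained in $X\setminus\Omega$.
\end{lem}

\begin{proof}
The functions $t_j$ are $U$-invariant. They are also $T$-eigenfunctions, and their weights are linearly independent because $T\to P/H$ is onto. Regard elements of $\Lie B$ as vector fields. Choose a basis $\xi_1,\dots,\xi_k$ of $\Lie U$, and $\zeta_1,\dots,\zeta_r\in\Lie T$ such that $\zeta_it_j=\delta_{ij}t_j$. Since $\xi_it_j=0$, we get on $\Omega$
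$$\omega(\xi_1,\dots,\xi_k,\zeta_1,\dots,\zeta_r)=\det(\xi_ix_j).$$
The right-hand side is a regular function on $C\simeq\Cbb^k$. It vanishes nowhere, because $U$ acts simply transitively on $C$. It is therefore a nonzero constant.

Now $Y$ is a component of $X\setminus\Omega$, so it is stable under the connected group $B$. At a general point of $Y$, both $X$ and $Y$ are smooth and our $k+r=\dim X$ vector fields are tangent to $Y$, hence linearly dependent. If $\omega$ were regular at that point, the constant above would be zero.
\end{proof}

\begin{thebibliography}{Bri05}

\bibitem[AB04]{AB}
V.~Alexeev and M.~Brion, \emph{Stable reductive varieties II: projective case}, Adv. Math. \textbf{184} (2004), 380--408.

\bibitem[Bri97]{Bri97}
M.~Brion, \emph{Curves and divisors in spherical varieties}, in Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997, 21--34.

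\bibitem[Bri05]{Bri05}
M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Trends Math., Birkh\"auser, 2005, 33--85.

\bibitem[Hwa07]{Hwa}
J.-M.~Hwang, \emph{Log canonical thresholds of divisors on Fano manifolds of Picard number 1}, Compos. Math. \textbf{143} (2007), 89--94.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Pas16]{Pas}
B.~Pasquier, \emph{Klt singularities of horospherical pairs}, Ann. Inst. Fourier \textbf{66} (2016), 2157--2167; arXiv:1509.06502.

\bibitem[Smi17]{Smi}
E.~Smirnov, \emph{Singularities of divisors on flag varieties via Hwang's product theorem}, Bull. Korean Math. Soc. \textbf{54} (2017); arXiv:1609.07771.

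\end{thebibliography}

\end{document}
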